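\documentclass[reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\title[A short proof of the stability of slow decay]{A short proof of the stability of slow decay\\ for the focusing cubic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
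\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\begin{abstract}
Burtscher and Donninger proved that the solution $\sqrt2/t$ of the focusing cubic wave equation in three dimensions is stable, up to Lorentz boosts, along a codimension-1 Lipschitz manifold of hyperboloidal initial data. We give a short proof that uses neither spectral theory nor modulation. After a Kelvin transform, an explicit second-order operator maps free waves onto the solutions of the linearized equation, and the four nondecaying modes come from Taylor coefficients at the tip of the light cone. One application of the implicit function theorem completes the proof. The manifold turns out to be smooth, and the decay estimates hold without an $\varepsilon$-loss.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns real-valued solutions of
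\begin{equation}\label{cwe}
 \Box v+v^3=0,\qquad \Box=-\partial_t^2+\Delta_x,\qquad x\in\RR^3.
\end{equation}
Suitably small solutions scatter \cite{P}, and those of negative energy blow up \cite{L}. The solution $v_0(t,x)=\sqrt2/t$ does neither as $t\to\infty$. Bizo\'n and Zengino\u{g}lu \cite{BZ} found its slow decay numerically at the border between the two regimes. Donninger and Zengino\u{g}lu \cite{DZ} proved that $v_0$ attracts a codimension-4 manifold of data on a hyperboloid. Burtscher and Donninger \cite{BD} lowered the codimension to one by admitting the Lorentz boosts of $v_0$ as limits. Our purpose is to give a short and self-contained proof of their theorem.

As in these works, conformal invariance turns the decay problem into a blowup problem. We state the blowup version first, as Theorem~\ref{thm:blowup}, and then the main result, Theorem~\ref{thm:main}.

\subsection*{The blowup result}
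The Kelvin transform
\[
 (t,x)=\kappa(T,X)=\frac{(-T,X)}{T^2-|X|^2}
\]
is a bijection from the cone $\{|X|<-T\}$ to the cone $\{|x|<t\}$. It is classical that $v$ solves \eqref{cwe} in the second cone exactly when
\begin{equation}\label{kelvin}
 u(T,X)=\frac{v(\kappa(T,X))}{T^2-|X|^2}
\end{equation}
solves $\Box u+u^3=0$ in the first. For a rapidity $a\in\RR^3$ put
\begin{align*}
 A_0&=\cosh a^1\cosh a^2\cosh a^3, & A_1&=\sinh a^1\cosh a^2\cosh a^3,\\
 A_2&=\sinh a^2\cosh a^3, & A_3&=\sinh a^3,
\end{align*}
so that $A_0^2-A_1^2-A_2^2-A_3^2=1$. The Lorentz boosts of $v_0$ and their images under \eqref{kelvin} are the solutions
\[
 v_a(t,x)=\frac{\sqrt2}{A_0t-A_jx^j},\qquad u_a(T,X)=\frac{\sqrt2}{-A_0T-A_jX^j}.
\]
We write $B_r\subset\RR^3$ for the open ball of radius $r$ about the origin, and $\BB=B_1$. Solutions in the Duhamel sense are recalled in Definition~\ref{def:duhamel}.

\begin{theorem}[Blowup stability]\label{thm:blowup}
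There is a smooth and Lipschitz manifold $\cM\subset H^1(\BB)\times L^2(\BB)$ of codimension one, containing $(0,0)$, with the following property. For $(F,G)\in\cM$ the problem
\[
 \Box u+u^3=0,\qquad u(-1,\cdot)=u_0(-1,\cdot)+F,\qquad \partial_Tu(-1,\cdot)=\partial_Tu_0(-1,\cdot)+G
\]
has a unique Duhamel solution on $\{-1\le T<0,\ |X|<|T|\}$. There is exactly one $a\in\RR^3$ such that $\phi=u-u_a$ satisfies
\[
 |T|^{\frac12}\|\phi(T,\cdot)\|_{\dot H^1(B_{|T|})}+|T|^{-\frac12}\|\phi(T,\cdot)\|_{L^2(B_{|T|})}+|T|^{\frac12}\|\partial_T\phi(T,\cdot)\|_{L^2(B_{|T|})}\lesssim|T|^{\frac12}\|(F,G)\|_{H^1\times L^2}
\]
for all $T\in[-1,0)$.
\end{theorem}

\subsection*{The decay result}
Let $\Sigma_T=\kappa(\{T\}\times B_{|T|})$ for $T<0$. The initial surface $\Sigma_{-1}$ is the hyperboloid $t=\frac12+(\frac14+|x|^2)^{1/2}$. Its future domain of dependence $D^+(\Sigma_{-1})$ is the region on and above it, which is the union of the $\Sigma_T$ with $-1\le T<0$. We use the norms and the normal derivative of \cite{DZ,BD}.

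\begin{definition}[Norms and normal derivative]\label{def:norms}
For $v$ and $u$ related by \eqref{kelvin}, set
\[
 \|v\|_{L^2(\Sigma_T)}=\|u(T,\cdot)\|_{L^2(B_{|T|})},\qquad
 \|v\|_{H^1(\Sigma_T)}^2=\|\nabla u(T,\cdot)\|_{L^2(B_{|T|})}^2+|T|^{-2}\|v\|_{L^2(\Sigma_T)}^2 .
\]
The function that corresponds to $\partial_Tu$ under \eqref{kelvin} is denoted by $\nabla_nv$. It equals $(t^2+|x|^2)\partial_tv+2tx^j\partial_jv+2tv$.
\end{definition}

\begin{theorem}[Stability of slow decay]\label{thm:main}
There is a smooth and Lipschitz manifold $\cM\subset H^1(\Sigma_{-1})\times L^2(\Sigma_{-1})$ of codimension one, containing $(0,0)$, with the following property. For $(f,g)\in\cM$ the problem
\[
 \Box v+v^3=0,\qquad v|_{\Sigma_{-1}}=v_0|_{\Sigma_{-1}}+f,\qquad \nabla_nv|_{\Sigma_{-1}}=\nabla_nv_0|_{\Sigma_{-1}}+g
\]
has a unique Duhamel solution on $D^+(\Sigma_{-1})$. There is exactly one $a\in\RR^3$ such that
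\begin{equation}\label{energydecay}
 |T|^{\frac12}\left(\|v-v_a\|_{H^1(\Sigma_T)}+\|\nabla_nv-\nabla_nv_a\|_{L^2(\Sigma_T)}\right)\lesssim|T|^{\frac12}\|(f,g)\|_{H^1\times L^2}
\end{equation}
for all $T\in[-1,0)$. Furthermore, for $\delta\in(0,1)$, $p\in[1,6]$ and $t\ge1/\delta$,
\begin{equation}\label{strichartz}
 \|v-v_a\|_{L^p(t,2t)L^p(B_{(1-\delta)t})}\lesssim_\delta t^{\frac4p-\frac32}\|(f,g)\|_{H^1\times L^2}.
\end{equation}
In particular, the $L^4L^4$ norm is $O(t^{-1/2})$.
\end{theorem}

\begin{remark}
The statements in \cite{BD} have a Lipschitz manifold and the rates $|T|^{\frac12-\varepsilon}$ and $t^{-\frac12+\varepsilon}$ for $\varepsilon>0$. Both theorems above therefore contain them. The rapidity remains unique if one only asks that the left-hand side of \eqref{energydecay} tend to zero, see Section~\ref{ssec:blowupproof}.
\end{remark}

\subsection*{Additional remarks}
The proof in \cite{BD} starts from the spectral analysis in \cite{DZ} of the linearization at $u_0$. It extends this analysis to $u_a$ by perturbation theory and obtains decay from the Gearhart--Pr\"uss theorem. Following \cite{DS}, it then solves a modulation equation for $a$, the first of three nested fixed point problems.

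The closest later simplification is due to Ostermann \cite{O}, who treats all powers and dimensions $d$ in $H^k\times H^{k-1}$ with $k>d/2$. He replaces modulation by a Lyapunov--Perron argument in which the symmetry parameters are constant in time, and we adopt this idea. His linear theory still requires hypergeometric mode analysis, spectral perturbation theory and a uniform Gearhart--Pr\"uss theorem. For other results on the stability of this blowup, see \cite{MZ1,MZ2} for subconformal powers, \cite{Liu} for superconformal powers, and \cite[Ch.~10]{Ki} and \cite{KL} for high regularity. Solutions of the ordinary Cauchy problem that approach $v_0$ are constructed in \cite{DN}.

Several other ingredients of our proof have a history. The operator $D$ of Section~\ref{sec:linear} is a classical Darboux transformation, familiar from the Huygens operators of Stellmacher and Lagnese \cite{St,LS}. In the blowup literature, Darboux transformations are applied to radial eigenvalue equations in order to remove symmetry modes \cite{CDG,DM}, whereas we apply one in time to the full equation. Reading off modes from a Taylor expansion at the tip of a light cone is a known device on de Sitter space \cite{V,HX}. The construction of stable manifolds by the implicit function theorem goes back to Irwin \cite{I}. Linearizing at only one member of a family of equilibria is common for parabolic problems \cite{PSZ}.

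Our contribution is the observation that $D$, together with Sobolev embedding, yields the entire linear theory at the regularity $H^1\times L^2$ (Proposition~\ref{prop:linear}). The resulting estimates are strong enough that no linearization at $u_a$, $a\neq0$, is needed. We use no result from \cite{DZ,BD}. The price is that $D$ exploits the specific power in \eqref{cwe}, so the argument is less flexible than the spectral one.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes coordinates and the notion of solution. In Section~\ref{sec:linear} we write the solutions of the equation linearized at $u_0$ as $Dw$, where $w$ is a free wave with two more derivatives. The affine part of $w$ at the origin produces the four symmetry modes, and the Taylor remainder produces a decaying term. In Section~\ref{sec:nonlinear} we solve at once for the perturbation, the rapidity and the unstable component of the data, and deduce both theorems.

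\subsection*{Notation}
All functions are real-valued. The index $j$ runs over $1,2,3$ and is summed when repeated, and $\mu,\nu$ run over $0,1,2,3$. The array of all spacetime derivatives of order $n$ is $\partial^n$. We set $\cH_k=H^{k+1}(\BB)\times H^k(\BB)$ and $\cH=\cH_0$, and $\|\cdot\|$ is the norm of $\cH$. Elements of $\cH$ are written $h=(h_1,h_2)$. The constants in $\lesssim$ and $\simeq$ are absolute unless a subscript says otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Similarity coordinates and the boosted solutions}
Let $\cC=\{-1\le T<0,\ |X|\le|T|\}$, and introduce $\tau=-\log|T|$ and $\xi=X/|T|$. To a function $\phi$ on $\cC$ we associate its rescaled Cauchy data
\[
 [\phi](\tau)(\xi)=\big(|T|\,\phi(T,|T|\xi),\ T^2(\partial_T\phi)(T,|T|\xi)\big),\qquad T=-e^{-\tau},\quad \xi\in\BB.
\]
A change of variables gives
\begin{equation}\label{scaling}
 \|[\phi](\tau)\|\simeq|T|^{\frac12}\|\phi(T,\cdot)\|_{\dot H^1(B_{|T|})}+|T|^{-\frac12}\|\phi(T,\cdot)\|_{L^2(B_{|T|})}+|T|^{\frac12}\|\partial_T\phi(T,\cdot)\|_{L^2(B_{|T|})}.
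\end{equation}
The pair $\Psi_a=[u_a]$ does not depend on $\tau$:
\[
 \Psi_a=\Big(\psi_a,\frac{A_0}{\sqrt2}\psi_a^2\Big),\qquad \psi_a(\xi)=\frac{\sqrt2}{A_0-A_j\xi^j}.
\]
It is smooth in $(a,\xi)\in\RR^3\times\overline\BB$, because the denominator is positive there. Define
\[
 q_0=(1,2),\quad \lambda_0=1,\qquad\qquad q_j=(\xi^j,2\xi^j),\quad\lambda_j=0.
\]
Direct differentiation shows that
\begin{equation}\label{modes}
 [T^{-2}](\tau)=e^\tau q_0,\qquad [X^jT^{-2}](\tau)=q_j,\qquad \partial_{a^j}\Psi_a|_{a=0}=\sqrt2\,q_j.
\end{equation}

\subsection{The free evolution and Duhamel solutions}
Given $h\in\cH$, extend it to an element of $H^1(\RR^3)\times L^2(\RR^3)$, solve $\Box\phi=0$ with these data at $T=-1$, and put $\bS(\tau)h=[\phi](\tau)$. By finite speed of propagation the extension does not matter. The energy estimate and scaling invariance show that $\bS$ is a strongly continuous semigroup on $\cH$. It agrees with the free semigroup of \cite{DZ,BD}, since both give the classical solution for smooth data. For $\phi$ smooth on $\cC$, the usual Duhamel formula becomes
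\begin{equation}\label{duhamel}
 [\phi](\tau)=\bS(\tau)[\phi](0)+\int_0^\tau\bS(\tau-\sigma)\big(0,\,-e^{-3\sigma}(\Box\phi)(-e^{-\sigma},e^{-\sigma}\,\cdot)\big)\,d\sigma.
\end{equation}

\begin{definition}\label{def:duhamel}
Let $\bN(h)=(0,h_1^3)$. A function $u$ is a \emph{Duhamel solution} of $\Box u+u^3=0$ if $\Psi=[u]$ belongs to $C([0,\infty),\cH)$ and
\begin{equation}\label{mild}
 \Psi(\tau)=\bS(\tau)\Psi(0)+\int_0^\tau\bS(\tau-\sigma)\bN(\Psi(\sigma))\,d\sigma,\qquad\tau\ge0.
\end{equation}
A function $v$ on $D^+(\Sigma_{-1})$ is a Duhamel solution if its transform \eqref{kelvin} is one.
\end{definition}

As usual, every continuous solution of \eqref{mild} has the form $[u]$, because the source has vanishing first component. Each $u_a$ is a Duhamel solution by \eqref{duhamel}. Since $H^1(\BB)\subset L^6(\BB)$, the map $\bN$ is Lipschitz on bounded subsets of $\cH$. Gronwall's inequality therefore shows that a Duhamel solution is determined by its data.

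\section{The linearized evolution}\label{sec:linear}

Linearizing at $u_0=\sqrt2/|T|$ gives
\begin{equation}\label{lin}
 \Box\phi+6T^{-2}\phi=0.
\end{equation}
In \eqref{duhamel} the potential appears as the bounded operator $\bL'h=(0,6h_1)$. By the bounded perturbation theorem \cite[Thm.~III.1.3, Cor.~III.1.7]{EN}, there is a strongly continuous semigroup $\bS_0$ on $\cH$ with $\bS_0(\tau)h=\bS(\tau)h+\int_0^\tau\bS(\tau-\sigma)\bL'\bS_0(\sigma)h\,d\sigma$. By Fubini's theorem and Gronwall's inequality, for $h\in\cH$ and $G\in C([0,\infty),\cH)$ the equation
\begin{equation}\label{formA}
 \Phi(\tau)=\bS(\tau)h+\int_0^\tau\bS(\tau-\sigma)\big(\bL'\Phi(\sigma)+G(\sigma)\big)\,d\sigma
\end{equation}
has exactly one continuous solution, namely
\begin{equation}\label{formB}
 \Phi(\tau)=\bS_0(\tau)h+\int_0^\tau\bS_0(\tau-\sigma)G(\sigma)\,d\sigma.
\end{equation}
In particular, $[\phi](\tau)=\bS_0(\tau)[\phi](0)$ for every smooth solution $\phi$ of \eqref{lin} on $\cC$.

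\subsection{Reduction to the free wave equation}
Define
\[
 Dw=\partial_T^2w-3T^{-1}\partial_Tw+3T^{-2}w.
\]
With primes denoting $T$-derivatives, we compute
\begin{align}
 (Dw)'&=w'''-3T^{-1}w''+6T^{-2}w'-6T^{-3}w,\label{Dprime}\\
 (Dw)''&=w''''-3T^{-1}w'''+9T^{-2}w''-18T^{-3}w'+18T^{-4}w=D(w'')+6T^{-2}Dw.\nonumber
\end{align}
Since $D$ commutes with $\Delta$, it follows that
\begin{equation}\label{intertwine}
 (\Box+6T^{-2})D=D\,\Box.
\end{equation}
Thus $D$ maps free waves to solutions of \eqref{lin}. All smooth solutions arise in this way.

\begin{lemma}\label{lem:free}
There is a linear map that assigns to each $h\in C^\infty(\overline\BB)^2$ a solution $w\in C^\infty(\RR^{1+3})$ of $\Box w=0$ such that $\bS_0(\tau)h=[Dw](\tau)$ and
\begin{equation}\label{wbound}
 \sup_{-1\le T\le0}\|\partial^nw(T,\cdot)\|_{H^{k+3-n}(\RR^3)}\lesssim\|h\|_{\cH_k},\qquad k\in\{0,1\},\quad 0\le n\le3.
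\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a free wave with data $(w_0,w_1)$ at $T=-1$. Using \eqref{Dprime} and $w''=\Delta w$, we find
\[
 [Dw](0)=\begin{pmatrix}\Delta+3&3\\3\Delta+6&\Delta+6\end{pmatrix}\begin{pmatrix}w_0\\w_1\end{pmatrix}\quad\text{on }\BB.
\]
The determinant of this matrix is $\Delta^2$. Let $J$ be the operator that solves the Dirichlet problem for $\Delta$ on $\BB$ twice, with zero boundary values, and then applies Stein's extension operator. Then $\Delta^2Jf=f$ on $\BB$, and $J\colon H^m(\BB)\to H^{m+4}(\RR^3)$ is bounded for every integer $m\ge0$, see \cite[\S6.3.2]{E} and \cite[Ch.~VI, \S3]{S}. Following Cramer's rule, we choose
\[
 w_0=(\Delta+6)Jh_1-3Jh_2,\qquad w_1=(\Delta+3)Jh_2-(3\Delta+6)Jh_1.
\]
These functions are smooth, and $[Dw](0)=h$. Hence $[Dw](\tau)=\bS_0(\tau)h$ by \eqref{intertwine}. Moreover $\|w_0\|_{H^{k+3}}+\|w_1\|_{H^{k+2}}\lesssim\|h\|_{\cH_k}$. The energy estimate for free waves and $w''=\Delta w$ now give \eqref{wbound}.
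\end{proof}

\subsection{Decay estimates}

\begin{proposition}\label{prop:linear}
There are bounded linear functionals $\ell_0,\dots,\ell_3$ on $\cH$ such that the operators
\[
 \bU(\tau)h=\sum_\mu e^{\lambda_\mu\tau}\ell_\mu(h)\,q_\mu\quad(\tau\in\RR),\qquad \bR(\tau)=\bS_0(\tau)-\bU(\tau)\quad(\tau\ge0)
\]
satisfy
\begin{equation}\label{decay}
 \|\bR(\tau)h\|\lesssim e^{-\tau/2}\|h\|,\qquad \|\bR(\tau)h\|\lesssim e^{-\tau}\|h\|_{\cH_1}
\end{equation}
for $h\in\cH$ and $h\in\cH_1$, respectively. Moreover, $\ell_\mu(q_\nu)=\delta_{\mu\nu}$ and $\bR(\tau)q_\nu=0$.
\end{proposition}

\begin{proof}
By density it suffices to define $\ell_\mu$ and prove the estimates for $h\in C^\infty(\overline\BB)^2$. Let $w$ be the free wave from Lemma~\ref{lem:free}.

\medskip
\textbf{Step 1. The affine part.} Put $\ell_0(h)=3w(0,0)$ and $\ell_j(h)=3\partial_{X^j}w(0,0)$. Then $|\ell_\mu(h)|\lesssim\|h\|$ by \eqref{wbound} and $H^2(\RR^3)\subset L^\infty(\RR^3)$. Let
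\[
 r=w-w(0,0)-T\,\partial_Tw(0,0)-X^j\partial_{X^j}w(0,0).
\]
Since $D(1)=3T^{-2}$, $D(T)=0$ and $D(X^j)=3X^jT^{-2}$, we have
\[
 Dw=\ell_0(h)T^{-2}+\ell_j(h)X^jT^{-2}+Dr.
\]
By \eqref{modes}, this says that $\bR(\tau)h=[Dr](\tau)$.

\medskip
\textbf{Step 2. The remainder.} Fix $k\in\{0,1\}$ and let $\gamma=(k+1)/2$. For $0<s\le1$ set $m_n(s)=\|(\partial^nr)(-s,s\,\cdot)\|_{L^2(\BB)}$. We claim that
\begin{equation}\label{mn}
 m_n(s)\lesssim s^{\gamma+1-n}\|h\|_{\cH_k},\qquad 0\le n\le3.
\end{equation}
For $n\ge2$ we have $\partial^nr=\partial^nw$, so H\"older's inequality and scaling give
\[
 m_n(s)\lesssim s^{-3/p}\|\partial^nw(-s,\cdot)\|_{L^p(\RR^3)},\qquad 2\le p\le\infty.
\]
If $k=0$, take $p=2$ for $n=3$ and $p=6$ for $n=2$. If $k=1$, take $p=3$ for $n=3$ and $p=\infty$ for $n=2$. In all four cases $H^{k+3-n}(\RR^3)\subset L^p(\RR^3)$ and $-3/p=\gamma+1-n$, so \eqref{mn} follows from \eqref{wbound}.

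For $n\le1$ we have $\partial^nr(0,0)=0$. Integrating along the rays $s\mapsto(-s,s\xi)$ and using Minkowski's inequality, we get
\[
 m_n(s)\lesssim\int_0^sm_{n+1}(s')\,ds'.
\]
As $\gamma>0$, this proves \eqref{mn} for $n=1$ and then for $n=0$.

The definition of $D$ and \eqref{Dprime} now give, with $s=e^{-\tau}$,
\[
 \|[Dr](\tau)\|\lesssim\sum_{n=0}^3s^{n-1}m_n(s)\lesssim s^\gamma\|h\|_{\cH_k}.
\]
This is \eqref{decay}.

\medskip
\textbf{Step 3. The modes.} The functions $T^{-2}$ and $X^jT^{-2}$ solve \eqref{lin}, so $\bS_0(\tau)q_\nu=e^{\lambda_\nu\tau}q_\nu$ by \eqref{modes}. Therefore
\[
 \bR(\tau)q_\nu=\sum_\mu e^{\lambda_\mu\tau}\big(\delta_{\mu\nu}-\ell_\mu(q_\nu)\big)q_\mu.
\]
The left-hand side tends to zero, the $q_\mu$ are linearly independent, and $\lambda_\mu\ge0$. Hence all coefficients vanish.
\end{proof}

\section{The nonlinear equation}\label{sec:nonlinear}

We write $\Psi=\Psi_a+\Phi$ with a constant $a\in\RR^3$. Subtract from \eqref{mild} the same equation for $\Psi_a$, and pass from \eqref{formA} to \eqref{formB}. This shows that $\Psi$ solves \eqref{mild} with $\Psi(0)=\Psi_0+h$ if and only if
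\begin{equation}\label{Phieq}
 \Phi(\tau)=\bS_0(\tau)d+\int_0^\tau\bS_0(\tau-\sigma)\bN_a(\Phi(\sigma))\,d\sigma,\qquad d=h+\Psi_0-\Psi_a,
\end{equation}
where
\begin{equation}\label{Na}
 \bN_a(f)=\bN(\Psi_a+f)-\bN(\Psi_a)-\bL'f=\big(0,\,3(\psi_a^2-2)f_1\big)+\big(0,\,3\psi_af_1^2+f_1^3\big).
\end{equation}
The first term on the right is only linear in $f$, but it lies in $\cH_1$. The second estimate in \eqref{decay} is made for this term.

\subsection{Estimates for the nonlinear term}
For $\gamma>0$ let $\cX_k^\gamma$ be the Banach space of continuous $G\colon[0,\infty)\to\cH_k$ with finite norm $\sup_{\tau\ge0}e^{\gamma\tau}\|G(\tau)\|_{\cH_k}$, and let $\cX=\cX_0^{1/2}$. For $G\in\cX$ define
\[
 \bK G(\tau)=\int_0^\tau\bR(\tau-\sigma)G(\sigma)\,d\sigma-\int_\tau^\infty\bU(\tau-\sigma)G(\sigma)\,d\sigma,\qquad
 I_\mu(G)=\int_0^\infty e^{-\lambda_\mu\sigma}\ell_\mu(G(\sigma))\,d\sigma.
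\]
The integrals converge, since $\bU(\tau)$ is uniformly bounded for $\tau\le0$, and $\bK G$ is continuous. The splitting $\bS_0=\bR+\bU$ yields the identity
\begin{equation}\label{split}
 \bS_0(\tau)d+\int_0^\tau\bS_0(\tau-\sigma)G(\sigma)\,d\sigma=\bR(\tau)d+\bK G(\tau)+\sum_\mu e^{\lambda_\mu\tau}\big(\ell_\mu(d)+I_\mu(G)\big)q_\mu.
\end{equation}

\begin{lemma}\label{lem:smooth}
For $(a,\Phi)\in\RR^3\times\cX$ we have $\bN_a(\Phi)\in\cX$. The maps
\[
 (a,\Phi)\mapsto\bK\bN_a(\Phi)\in\cX,\qquad (a,\Phi)\mapsto I_\mu(\bN_a(\Phi))\in\RR
\]
are smooth on $\RR^3\times\cX$, and they vanish at $(0,0)$ together with their first derivatives.
\end{lemma}

\begin{proof}
The spaces $\cX_1^{1/2}$ and $\cX_0^1$ embed in $\cX$, on which the $I_\mu$ are bounded. The operator $\bK$ is bounded from each of these two spaces to $\cX$. For the integral over $[\tau,\infty)$ this follows from $\int_\tau^\infty e^{-\sigma/2}d\sigma=2e^{-\tau/2}$. For the other integral it follows from \eqref{decay} and
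\[
 \int_0^\tau e^{-(\tau-\sigma)}e^{-\sigma/2}\,d\sigma\le2e^{-\tau/2},\qquad\int_0^\tau e^{-(\tau-\sigma)/2}e^{-\sigma}\,d\sigma\le2e^{-\tau/2}.
\]
Next, for $V\in C^1(\overline\BB)$ and $f,g,h\in\cH$, the embedding $H^1(\BB)\subset L^6(\BB)$ gives the multilinear bounds
\[
 \|Vf_1\|_{H^1}\lesssim\|V\|_{C^1}\|f\|,\qquad\|Vf_1g_1\|_{L^2}\lesssim\|V\|_{C^1}\|f\|\|g\|,\qquad\|f_1g_1h_1\|_{L^2}\lesssim\|f\|\|g\|\|h\|.
\]
Bounded multilinear maps are smooth, and so is $a\mapsto\psi_a\in C^1(\overline\BB)$. Hence the two terms in \eqref{Na} define smooth maps from $\RR^3\times\cX$ to $\cX_1^{1/2}$ and to $\cX_0^1$, respectively. Both vanish to second order at $(0,0)$, the first because $\psi_0^2=2$.
\end{proof}

\subsection{The manifold of initial data}
Since $\ell_0(q_0)=1$, we have $\cH=\ker\ell_0\oplus\RR q_0$.

\begin{proposition}\label{prop:manifold}
There are $\varepsilon>0$ and a smooth Lipschitz function $c$ on $\{z\in\ker\ell_0:\|z\|<\varepsilon\}$ with $c(0)=0$ such that the following holds. For every $h$ in the graph
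\[
 \cM=\{z+c(z)q_0:\ z\in\ker\ell_0,\ \|z\|<\varepsilon\}
\]
there is a solution $(\Phi,a)\in\cX\times\RR^3$ of \eqref{Phieq} with $\|\Phi\|_\cX+|a|\lesssim\|h\|$.
\end{proposition}

\begin{proof}
For $z\in\ker\ell_0$ and $(\Phi,c,a)\in\cX\times\RR\times\RR^3$ put $d=z+cq_0+\Psi_0-\Psi_a$ and
\[
 \bF(z;\Phi,c,a)=\Big(\Phi-\bR(\cdot)d-\bK\bN_a(\Phi),\ \big(\ell_\mu(d)+I_\mu(\bN_a(\Phi))\big)_{\mu=0}^3\Big)\in\cX\times\RR^4.
\]
By \eqref{split}, every zero of $\bF$ solves \eqref{Phieq} with $h=z+cq_0$. The map $\bF$ is smooth by \eqref{decay} and Lemma~\ref{lem:smooth}, and it vanishes at the origin.

We compute its derivative with respect to $(\Phi,c,a)$ at the origin. The terms containing $\bN_a$ do not contribute, by Lemma~\ref{lem:smooth}. By \eqref{modes}, the variation of $d$ is $\dot cq_0-\sqrt2\,\dot a^jq_j$. Since $\bR(\tau)q_\nu=0$ and $\ell_\mu(q_\nu)=\delta_{\mu\nu}$, the derivative is
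\[
 (\dot\Phi,\dot c,\dot a)\mapsto(\dot\Phi,\dot c,-\sqrt2\,\dot a),
\]
which is an isomorphism. The implicit function theorem in Banach spaces provides a smooth map $z\mapsto(\Phi,c,a)$ on a ball $\|z\|<\varepsilon$ that vanishes at $0$ and solves $\bF=0$. After shrinking $\varepsilon$, its derivative is bounded, so it is Lipschitz and $\|\Phi\|_\cX+|a|\lesssim\|z\|$. Finally, $z=h-\ell_0(h)q_0$ gives $\|z\|\lesssim\|h\|$.
\end{proof}

\begin{remark}[No other data]
Fix $\gamma\in(0,\frac12)$. Then $\bK$ and $I_\mu$ are bounded on $\cX_0^\gamma$, and the proof above also works with $\cX_0^\gamma$ in place of $\cX$. By local uniqueness it yields the same solutions for small $z$. Conversely, if $\Psi_a+\Phi$ is any solution with $\Phi\in\cX_0^\gamma$, then the last sum in \eqref{split} must decay, hence vanishes, and so $\bF=0$. Thus $\cM$ contains the data $h$ of all solutions for which $|a|+\|\Phi\|_{\cX_0^\gamma}$ is sufficiently small.
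\end{remark}

\subsection{Convergence to the blowup profile: Proof of Theorem~\ref{thm:blowup}}\label{ssec:blowupproof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $\cM$ be as in Proposition~\ref{prop:manifold} and let $h=(F,G)\in\cM$. Then $[u]=\Psi_a+\Phi$ defines a Duhamel solution with the required data. It is unique by the comment after Definition~\ref{def:duhamel}. We have
\begin{equation}\label{final}
 \|[u-u_a](\tau)\|=\|\Phi(\tau)\|\lesssim e^{-\tau/2}\|h\|=|T|^{\frac12}\|h\|,
\end{equation}
which is the asserted estimate by \eqref{scaling}.

If also $\|[u-u_b](\tau)\|\to0$ for some $b\in\RR^3$, then $\Psi_a=\Psi_b$, and so $A_\mu(a)=A_\mu(b)$ for all $\mu$. The values of $A_3,A_2,A_1$ determine $a^3,a^2,a^1$ in turn. Hence $a=b$.
\end{proof}

\subsection{Return to the hyperboloids: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Definition~\ref{def:norms}, the transform \eqref{kelvin} identifies $H^1(\Sigma_{-1})\times L^2(\Sigma_{-1})$ with $\cH$. It carries $v_a$ to $u_a$ and $\nabla_n$ to $\partial_T$. Everything up to and including \eqref{energydecay} is therefore a restatement of Theorem~\ref{thm:blowup}.

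It remains to prove \eqref{strichartz}. The similarity coordinates of a point $(t',x)\in D^+(\Sigma_{-1})$ satisfy
\[
 t'=\frac{e^\tau}{1-|\xi|^2},\qquad x=t'\xi,\qquad dt'\,dx=(t')^4\,d\tau\,d\xi,
\]
and \eqref{kelvin} gives $(v-v_a)(t',x)=\Phi_1(\tau)(\xi)/t'$, where $\Phi_1$ is the first component of $\Phi$. On the cylinder $(t,2t)\times B_{(1-\delta)t}$ we have $t'\simeq t$ and $|\xi|<1-\delta$. Hence $e^\tau\ge\delta t\ge1$ there, and in particular the cylinder lies in $D^+(\Sigma_{-1})$. By $H^1(\BB)\subset L^p(\BB)$ and \eqref{final},
\[
 \|v-v_a\|_{L^p(t,2t)L^p(B_{(1-\delta)t})}^p\lesssim t^{4-p}\int_{\log(\delta t)}^\infty\|\Phi(\tau)\|^p\,d\tau\lesssim t^{4-p}(\delta t)^{-p/2}\|h\|^p.
\]
Taking $p$-th roots gives \eqref{strichartz}.
\end{proof}

\end{document}
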